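\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\1{\mathbf{1}}
\newcommand\Lip{\mathscr{L}}
\newcommand\DC{\mathrm{DC}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\fl[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{openproblem}[thm]{Open problem}

\title{Lee--Yang theorems for stable set polytopes and Lipschitz polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
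\keywords{independence polynomials, Lipschitz polytopes, zero-free regions,
real-rooted polynomials, permutation statistics}

\begin{document}

\begin{abstract}
We determine how far the arguments of the variables can be turned before the
multivariate independence polynomial of an arbitrary graph acquires a zero.
The answer depends only on the edges of the stable set polytope. It contains
the theorems of Heilmann--Lieb and Chudnovsky--Seymour, and it holds equally
for order polytopes. The same method applies to Lipschitz polytopes of posets
and to their signed analogues. It shows that the $P$-descent polynomial of
Sanyal and Stump, whose coefficients are the volumes of the
$(P,k)$-hypersimplices, is real-rooted for every poset. We also prove their
conjecture on inverse descents.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(P,\preceq)$ be a poset on $[n]=\{1,\dots,n\}$, labeled so that
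$a\prec b$ implies $a<b$, and let $\check P$ be $P$ with a new least element
$0$. Sanyal and Stump~\cite{SS} attach to $P$ its \Defn{Lipschitz polytope}
\begin{equation}\label{eqn:Lip}
  \Lip(P)\ =\ \bigl\{f\in\R^P\ :\ 0\le f(b)-f(a)\le 1
  \text{ for all covers $a\lessdot b$ of $\check P$}\bigr\},
  \qquad f(0):=0 .
\end{equation}
Its normalized volume is the size of the set $\DC(P)$ of
\Defn{descent-compatible} permutations. These are the permutations $\tau$ of
$[n]$, extended by $\tau(0)=0$, such that for each $a\in P$ all saturated
chains from $0$ to $a$ carry the same number $\des_{P,\tau}(a)$ of descents of
$\tau$. We call
\[
  A_{P,a}(z)\ :=\ \sum_{\tau\in\DC(P)}z^{\des_{P,\tau}(a)}
\]
the \Defn{$\boldsymbol P$-descent polynomial} at $a$. If $a$ is the greatest
element, then its coefficients are the normalized volumes of the
$(P,k)$-hypersimplices. For a chain it is the Eulerian polynomial, whose roots
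are real by a theorem of Frobenius. An older Eulerian polynomial of a poset
counts linear extensions by descents. Neggers and Stanley conjectured that it
is always real-rooted, but Br\"and\'en~\cite{Branden} and
Stembridge~\cite{Stembridge} found counterexamples. We show that $A_{P,a}$ is
real-rooted for all $P$ and $a$.

The proof leads to a question about polytopes in general. For a finite
nonempty set $X\subset\R^n$ consider
\[
  Z_X(\zeta)\ :=\ \sum_{x\in X}e^{\ip{\zeta}{x}},\qquad \zeta\in\CC^n .
\]
If $x$ and $y$ span an edge of the convex hull of $X$, then the real part of
$\zeta$ can be chosen so that their two terms dominate, and these cancel once
their arguments differ by $\pi$. For which $X$ is this the first way in which
a zero can appear? Our main theorem says that it is so for every subset of
$\{0,1\}^n$ defined by conditions on pairs of coordinates. Among these are the
vertex sets of order and chain polytopes~\cite{TwoPoset} and of the stable set
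polytopes of all graphs. For the \Defn{independence polynomial}
$I_G(\mathbf z)=\sum_{S\text{ stable}}\prod_{a\in S}z_a$ of a graph $G$ on
$[n]$, the theorem states that
$I_G(r_1e^{i\vartheta_1},\dots,r_ne^{i\vartheta_n})\neq0$ for all
$r_1,\dots,r_n>0$, provided that
\begin{equation}\label{eqn:bip}
  \Bigl|\sum_{a\in A}\vartheta_a-\sum_{b\in B}\vartheta_b\Bigr|\ <\ \pi
\end{equation}
for every connected induced bipartite subgraph of $G$ with color classes $A$
and $B$. For no graph can any of these inequalities be relaxed.

Two special cases are well known. One is the theorem of Heilmann and
Lieb~\cite{HL} on matchings. The other is the theorem of Chudnovsky and
Seymour~\cite{CS} on claw-free graphs, in the weighted form of
Engstr\"om~\cite{Engstrom}; its converse is due to Leake and Ryder~\cite{LR}.
Beyond claw-free graphs, Jerrum and Patel~\cite{JP} found zero-free
neighborhoods of the positive axis for graphs of bounded degree that exclude a
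subdivided claw. To our knowledge, no sharp statement for all graphs was known.

In Section~\ref{sec:extremal} we study a zero of $Z_X$ with smallest imaginary
part. Moving a zero to an extremal position is an idea of Lee and
Yang~\cite{LY}. At such a zero the gradient is real up to a scalar, which is a
form of Mikhalkin's description of the critical points of amoebas and
coamoebas~\cite{Mikhalkin}; the role of faces in that theory is described
in~\cite{NS}. We also compare arguments of partial sums, as in the inductions
of Barvinok~\cite{Barvinok}. What we add is a sign condition that the real
gradient imposes on pairs of two-valued affine functions.

The main theorem follows in Section~\ref{sec:stable}. In
Section~\ref{sec:Lip} we apply the sign condition to integer-valued Lipschitz
functions, where we allow bounds on sums as well as on differences.
Section~\ref{sec:des} passes to volumes and treats $P$-descents.

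Descent-compatible permutations carry a second statistic, which gives the
$h^*$-polynomial of $\Lip(P)$. In Section~\ref{sec:ides} we prove the
conjecture of~\cite{SS} that it is equidistributed with inverse descents. Our
results on zeros do not extend to $h^*$-polynomials. In particular, we do not
settle whether $h^*$-vectors of alcoved polytopes are unimodal~\cite{SinnS};
for recent work around that question see~\cite{AZ,Ferroni}.

\section{Extremal zeros}\label{sec:extremal}

Throughout, $X\subset\R^n$ is finite and nonempty. A \Defn{face} of $X$ is the
set of points of $X$ at which some linear function is maximal, and an
\Defn{edge} is a face with two elements. A face of a face of $X$ is a face of
$X$. For $\vartheta\in\R^n$, we say that $X$ is
\Defn{$\boldsymbol\vartheta$-free} if $Z_X$ has no zero in the convex set
\[
  T_\vartheta\ :=\ \{\xi+is\vartheta\ :\ \xi\in\R^n,\ 0\le s\le1\}.
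\]
A single point is always $\vartheta$-free. We begin with the obstruction that
comes from edges.

\begin{prop}\label{prop:edge}
If $|\ip{\vartheta}{x-y}|>\pi$ for some edge $\{x,y\}$ of $X$, then $X$ is not
$\vartheta$-free.
\end{prop}
\begin{proof}
Let $\ip{\lambda}{\cdot}$ be maximal exactly at $x$ and $y$. As $r\to\infty$,
the entire functions
$u\mapsto e^{-r\ip{\lambda}{x}}Z_X(r\lambda+u\vartheta)$ converge locally
uniformly to $e^{u\ip{\vartheta}{x}}+e^{u\ip{\vartheta}{y}}$. The limit
vanishes at $u=i\pi/|\ip{\vartheta}{x-y}|$. By Hurwitz's theorem, for large
$r$ there is a zero with $0<\operatorname{Im}u<1$, and then
$r\lambda+u\vartheta\in T_\vartheta$.
\end{proof}

\begin{example}\label{ex:fano}
In general, edges are not the only obstruction. Let $X$ consist of the
indicator vectors of the bases of a matroid. All edges have directions
$e_a-e_b$. If $X$ were $\vartheta$-free whenever
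$|\vartheta_a-\vartheta_b|<\pi$ for all $a,b$, then the matroid would have the
half-plane property. The Fano matroid does not have it~\cite{COSW}.
\end{example}

An affine function $\alpha:\R^n\to\R$ is \Defn{binary} on $X$ if
$\alpha(X)=\{0,1\}$. We denote its linear part by $\dot\alpha$, and we write
$X[\alpha=\beta]$ for $\{x\in X:\alpha(x)=\beta(x)\}$. For binary $\alpha$, the
sets $X[\alpha=0]$ and $X[\alpha=1]$ are proper faces of $X$.

\begin{thm}\label{thm:sign}
Suppose that $X$ is not $\vartheta$-free but all its proper faces are. Then
there is a vector $v\in\R^n$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $\dot\alpha(v)\ne0$ for every binary $\alpha$.
\item[\rm(ii)] If $\alpha,\beta$ are binary and $X[\alpha=\beta]$ is empty or
$\vartheta$-free, then $\dot\alpha(v)$ and $\dot\beta(v)$ have opposite signs.
\end{enumerate}
\end{thm}

We split the proof into two lemmas, both under the hypothesis of the theorem.

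\begin{lem}\label{lem:gauss}
There are a zero $\zeta\in T_\vartheta$ of $Z_X$ and a number
$\omega\in\CC\setminus\{0\}$ such that
\[
  v\ :=\ \omega\sum_{x\in X}e^{\ip{\zeta}{x}}\,x\ \in\ \R^n .
\]
\end{lem}
\begin{proof}
Let $s$ be the infimum of those $t\in[0,1]$ for which $Z_X$ has a zero in
$\R^n+it\vartheta$. We first show that it is attained. Choose zeros
$\xi_k+it_k\vartheta$ with $t_k\to s$ and put
$\ell_k(x)=\ip{\xi_k}{x}-\max_{y\in X}\ip{\xi_k}{y}$. After passing to a
subsequence, $\ell_k(x)$ converges in $[-\infty,0]$ for every $x\in X$. The
set $F$ of points with a finite limit is nonempty, because each $\ell_k$
vanishes somewhere on $X$.

The restrictions of affine functions to $F$ form a linear subspace of $\R^F$.
Fix a linear map $R$ that extends each element of this subspace to an affine
function on $\R^n$. Then $\ell_k':=R(\ell_k|_F)$ converges to an affine
function $\ip{\xi}{\cdot}+c$. The difference $\ell_k-\ell_k'$ vanishes on $F$
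and tends to $-\infty$ on $X\setminus F$, so $F$ is a face. Letting
$k\to\infty$ in
\[
  \sum_{x\in X}e^{\ell_k(x)+it_k\ip{\vartheta}{x}}\ =\ 0
\]
gives $Z_F(\zeta)=0$ for $\zeta=\xi+is\vartheta$. Proper faces are
$\vartheta$-free, and hence $F=X$. Since $Z_X$ is positive on $\R^n$, we have
$s>0$.

Put $g=\sum_xe^{\ip{\zeta}{x}}x\in\CC^n$. The derivative of
$Z_X(\xi+is\vartheta)$ with respect to $\xi$ is the real-linear map
$\R^n\to\CC$, $\eta\mapsto\ip{\eta}{g}$. If it were surjective, then the
implicit function theorem would give zeros in $\R^n+it\vartheta$ for all $t$
close to $s$, against the choice of $s$. Its image therefore lies in a real
line through the origin, and we let $\omega$ rotate this line to $\R$.
\end{proof}

For binary $\alpha,\beta$ and $j,k\in\{0,1\}$ put
$X_{jk}=X[\alpha=j]\cap X[\beta=k]$ and $Z_{jk}=Z_{X_{jk}}$, where an empty sum
is $0$.

\begin{lem}\label{lem:halfplane}
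Let $X[\alpha=\beta]$ be $\vartheta$-free and let $\zeta\in T_\vartheta$. Then
those of the numbers $Z_{00}(\zeta)$, $Z_{10}(\zeta)$, $Z_{11}(\zeta)$ that
belong to nonempty sets lie in a common open half-plane bounded by a line
through the origin.
\end{lem}
\begin{proof}
A nonempty $X_{jk}$ is a proper face, so $Z_{jk}$ has no zero in
$T_\vartheta$. It therefore has a continuous argument
$\phi_{jk}:T_\vartheta\to\R$ that vanishes on $\R^n$. Now
\[
  X_{00}\cup X_{10}=X[\beta=0],\qquad
  X_{10}\cup X_{11}=X[\alpha=1],\qquad
  X_{00}\cup X_{11}=X[\alpha=\beta],
\]
and all three unions are $\vartheta$-free. Take two nonempty sets among
$X_{00},X_{10},X_{11}$, with sums $Z,Z'$ and arguments $\phi,\phi'$. One of
$\alpha,\beta$ equals $0$ on one of these sets and $1$ on the other. By adding
a real multiple of its gradient to a point of $T_\vartheta$, we can multiply
$Z'/Z$ by any positive number. As $Z+Z'$ has no zero in $T_\vartheta$, the
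ratio $Z'/Z$ is nowhere a negative real number. Thus $\phi-\phi'$ omits the
values $\pm\pi$, and $|\phi-\phi'|<\pi$ on the connected set $T_\vartheta$. So
the arguments in question lie in an interval of length less than $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Take $\zeta$, $\omega$ and $v$ from Lemma~\ref{lem:gauss}. Since
$Z_X(\zeta)=0$, every binary $\alpha$ satisfies
\begin{equation}\label{eqn:pin}
  \dot\alpha(v)\ =\ \omega\sum_{x\in X}\alpha(x)e^{\ip{\zeta}{x}}
  \ =\ \omega Z_{X[\alpha=1]}(\zeta)\ =\ -\omega Z_{X[\alpha=0]}(\zeta).
\end{equation}
This gives (i). If $X[\alpha=\beta]$ is empty, then
$X[\beta=1]=X[\alpha=0]$, and $\dot\beta(v)=-\dot\alpha(v)$
by~\eqref{eqn:pin}. If $X[\alpha=\beta]$ is $\vartheta$-free, then
\[
  \dot\alpha(v)=\omega\bigl(Z_{10}(\zeta)+Z_{11}(\zeta)\bigr)
  \qquad\text{and}\qquad
  -\dot\beta(v)=\omega\bigl(Z_{00}(\zeta)+Z_{10}(\zeta)\bigr).
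\]
By Lemma~\ref{lem:halfplane}, these two real numbers lie in a common open
half-plane bounded by a line through the origin. Hence they have the same
sign.
\end{proof}

\section{Order polytopes and stable sets}\label{sec:stable}

A \Defn{literal} is one of the functions $x_a$ and $1-x_a$ for $a\in[n]$. We
call a nonempty set $X\subseteq\{0,1\}^n$ \Defn{pairwise defined} if
\[
  X\ =\ \bigl\{x\in\{0,1\}^n\ :\ \alpha_j(x)+\beta_j(x)\le1
  \text{ for } j=1,\dots,N\bigr\}
\]
for some literals $\alpha_j,\beta_j$. These are the solution sets of 2-SAT
formulas. The conditions $x_a+x_b\le1$ describe the stable sets of a graph,
and the conditions $x_a\le x_b$ describe the filters of a poset.

\begin{thm}\label{thm:main}
Let $X$ be pairwise defined. If $|\ip{\vartheta}{x-y}|<\pi$ for every edge
$\{x,y\}$ of $X$, then $X$ is $\vartheta$-free.
\end{thm}
\begin{proof}
Suppose not. Let $Y$ be a smallest face of $X$ that is not $\vartheta$-free,
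and let $v$ be the vector that Theorem~\ref{thm:sign} provides for $Y$.

Fix $j$ and put $\gamma_j=1-\alpha_j-\beta_j$. At every point of $Y$, one of
$\alpha_j,\beta_j,\gamma_j$ equals $1$ and the other two equal $0$. Assume
that none of the three vanishes identically on $Y$. Then all three are binary
on $Y$. Moreover, any two of them agree exactly where the third equals $1$,
and this set is a proper face of $Y$. By Theorem~\ref{thm:sign}(ii), the three
real numbers $\dot\alpha_j(v),\dot\beta_j(v),\dot\gamma_j(v)$ have pairwise
opposite signs, which is impossible.

For each $j$ we may thus select one of the equations $\alpha_j=0$,
$\beta_j=0$, $\gamma_j=0$ that holds on $Y$. Let $C\subseteq\{0,1\}^n$ be the
set of common solutions. On $\{0,1\}^n$, each selected equation implies
$\alpha_j+\beta_j\le1$. Hence $Y\subseteq C\subseteq X$, and $Y$ is a face of
$C$. Each equation fixes a coordinate or says that two coordinates are equal
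or complementary. So $C$ is the vertex set of a parallelepiped, and the same
is true of its face $Y$. If $y\in Y$ and $d_1,\dots,d_r$ are the edge vectors
of $Y$ at $y$, then
\[
  Z_Y(\zeta)\ =\ e^{\ip{\zeta}{y}}\prod_{k=1}^r
  \bigl(1+e^{\ip{\zeta}{d_k}}\bigr).
\]
Edges of $Y$ are edges of $X$, so $|\ip{\vartheta}{d_k}|<\pi$ for all $k$.
Then no factor vanishes on $T_\vartheta$, a contradiction.
\end{proof}

The proof needs no description of the facets of $X$, which is out of reach for
stable sets of general graphs. Edges, in contrast, are easy to describe.
In~\eqref{eqn:bip}, a single vertex counts as a connected bipartite subgraph
with $B=\varnothing$.

\begin{cor}\label{cor:indep}
Let $G$ be a graph on $[n]$ and $\vartheta\in\R^n$. If~\eqref{eqn:bip} holds
for all connected induced bipartite subgraphs, then
\[
  I_G(r_1e^{is\vartheta_1},\dots,r_ne^{is\vartheta_n})\ \neq\ 0
  \qquad\text{for all } r_1,\dots,r_n>0 \text{ and } 0\le s\le1 .
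\]
If the left-hand side of~\eqref{eqn:bip} exceeds $\pi$ for one such subgraph,
then this conclusion fails.
\end{cor}
\begin{proof}
By a theorem of Chv\'atal~\cite{Chvatal}, two distinct stable sets $S,S'$ form
an edge if and only if their symmetric difference induces a connected
subgraph. This subgraph is bipartite with classes $S\setminus S'$ and
$S'\setminus S$. Conversely, the two classes of an induced bipartite subgraph
are stable. The edge vectors are therefore exactly the vectors $\1_A-\1_B$
of~\eqref{eqn:bip}. Now apply Theorem~\ref{thm:main} and
Proposition~\ref{prop:edge}.
\end{proof}

For $\varphi\in\Z^n\setminus\{0\}$, write $\varphi(S)=\sum_{a\in S}\varphi_a$.
The \Defn{imbalance} $b(G,\varphi)$ is the maximum of
$|\varphi(A)-\varphi(B)|$ over all connected induced bipartite subgraphs.

\begin{cor}\label{cor:sector}
For all weights $r_1,\dots,r_n>0$, the Laurent polynomial
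\[
  \sum_{S\text{ \rm stable}}\Bigl(\prod_{a\in S}r_a\Bigr)z^{\varphi(S)}
\]
has no zero in the sector $|\arg z|<\pi/b(G,\varphi)$, and no wider sector has
this property. In particular, it is real-rooted for all positive weights if
and only if $b(G,\varphi)=1$.
\end{cor}
\begin{proof}
Use Corollary~\ref{cor:indep} with $\vartheta=\theta\varphi$. For
$\theta>\pi/b(G,\varphi)$ it gives weights and a zero $z=e^{is\theta}$ with
$0<s\le1$. If $b(G,\varphi)\ge2$, we may take $\theta<\pi$, and this zero is
not real.
\end{proof}

\begin{example}[Claw-free graphs and matchings]
In a claw-free graph, the connected induced bipartite subgraphs are paths and
even cycles. Hence $b(G,\1)=1$, and we recover the results
of~\cite{CS,Engstrom}. Next let $G$ be the line graph of a graph $H$. Give the
edge $pq$ of $H$ the value $r_{pq}y_py_q$, where $r_{pq}>0$ and all $y_p$ have
positive real part, and set $\vartheta_{pq}=\arg y_p+\arg y_q$. The
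alternating sum in~\eqref{eqn:bip} is $0$ for an even cycle of $H$. For a path
from $p$ to $q$ it is $\pm\arg y_p\pm\arg y_q$. So the sum over all matchings
does not vanish, which is the Heilmann--Lieb theorem~\cite{HL}.
\end{example}

\begin{example}[Order polytopes]
Two filters of $P$ form an edge of the order polytope only if they are nested
and their difference is connected. Indeed, otherwise their union and
intersection, or the two filters obtained by moving one component of the
difference, have the same midpoint. Hence the set of filters is
$\vartheta$-free whenever $|\sum_{a\in C}\vartheta_a|<\pi$ for all connected
order-convex sets $C\subseteq P$.
\end{example}

\section{Lipschitz functions}\label{sec:Lip}

Let $m$ be a positive integer. A \Defn{Lipschitz system of width
$\boldsymbol m$} is a finite list of conditions
\begin{equation}\label{eqn:system}
  c\ \le\ x_a+\varepsilon x_b\ \le\ c+m,
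  \qquad a\ne b,\quad\varepsilon\in\{-1,0,1\},\quad c\in\Z .
\end{equation}
For $\varepsilon=0$ the index $b$ plays no role. A narrower window, and in
particular an equation, is the conjunction of two such conditions. We always
assume that the set $X\subset\Z^n$ of solutions is finite and nonempty. For
instance, $m\Lip(P)\cap\Z^n$ is the solution set of a system of width $m$.
Since $\varepsilon=1$ is allowed, $X$ need not be closed under coordinatewise
minima and maxima.

\begin{thm}\label{thm:width1}
Let $X$ be the solution set of a Lipschitz system of width $1$. Suppose that
$|\ip{\vartheta}{x-y}|<\pi$ for all $x,y\in X$ with $\|x-y\|_\infty\le1$. Then
every face of $X$, including $X$ itself, is $\vartheta$-free.
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Call a hyperplane
\Defn{special} if it has the form $H=\{x_a=\varepsilon x_b+c\}$ with
$a,b,\varepsilon,c$ as in~\eqref{eqn:system}. We claim that for every face $Y$
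of $X$ and every special $H$,
\begin{equation}\label{eqn:slice}
  Y\cap H\ \text{ is empty or $\vartheta$-free.}
\end{equation}
Assume that $Y\cap H$ is nonempty, so that it is a face of $X\cap H$.
Substitute $\varepsilon x_b+c$ for $x_a$ in the system. Up to an overall sign,
each condition keeps the form~\eqref{eqn:system}, or becomes void, or confines
$2x_b$ to two consecutive integers. In the last case it is an equation for
$x_b$. Deleting the coordinate $x_a$ is thus an affine bijection
$x\mapsto x'$ from $X\cap H$ to the solution set of a system of width $1$ in
$n-1$ variables. It preserves $\ell_\infty$-distances. There is a vector
$\vartheta'\in\R^{n-1}$ such that $\ip{\vartheta}{x}-\ip{\vartheta'}{x'}$ is
constant on $H$, and the same holds for any $\xi$ in place of $\vartheta$. The
induction hypothesis applies to $\vartheta'$ and gives~\eqref{eqn:slice}.

Now suppose that some face is not $\vartheta$-free. Let $Y$ be a smallest one
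and let $v$ be the vector that Theorem~\ref{thm:sign} provides for $Y$.
By~\eqref{eqn:slice}, $Y$ lies in no special hyperplane. Choose $a$ with
$|v_a|$ maximal. As $X$ is finite, some condition involves $x_a$. Every such
condition can be written as
\[
  \alpha(x)\in\{0,1\}\qquad\text{with}\qquad
  \alpha(x)=x_a+\varepsilon x_b-c .
\]
The function $\alpha$ is not constant on $Y$ and hence binary. So
$\dot\alpha(v)=v_a+\varepsilon v_b$ is nonzero, and by the choice of $a$ it has
the sign of $v_a$.

Suppose that two different functions $\alpha,\beta$ arise in this way. The
variable $x_a$ cancels in $\alpha-\beta$. So either $\alpha-\beta$ has no
integer zero, or its zero set is a special hyperplane. By~\eqref{eqn:slice}
and Theorem~\ref{thm:sign}(ii), $\dot\alpha(v)$ and $\dot\beta(v)$ have
opposite signs, a contradiction.

Thus $x_a$ occurs in just one condition $\alpha(x)\in\{0,1\}$, and
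$x\mapsto x+e_a$ is a bijection from $X[\alpha=0]$ to $X[\alpha=1]$. The face
$Y$ meets both sets, so a linear function defining $Y$ vanishes on $e_a$. It
follows that
\[
  Z_Y(\zeta)\ =\ (1+e^{\zeta_a})\,Z_{Y[\alpha=0]}(\zeta).
\]
The hypothesis, applied to $x$ and $x+e_a$, gives $|\vartheta_a|<\pi$. Hence
neither factor vanishes on $T_\vartheta$, which contradicts the choice of $Y$.
\end{proof}

The hypothesis is satisfied whenever $\|\vartheta\|_1<\pi$. Systems of larger
width reduce to width $1$ if each variable is split into $m$ rounded copies.

\begin{thm}\label{thm:widthm}
Let $X$ be the solution set of a Lipschitz system of width $m$. If
$z_1,\dots,z_n\in\CC\setminus\{0\}$ satisfy $\sum_a|\arg z_a|<\pi$, then
\[
  \sum_{x\in X}\ \prod_{a=1}^n z_a^{\fl{x_a/m}}\ \neq\ 0 .
\]
\end{thm}
\begin{proof}
Put $y_{a,j}=\fl{(x_a+j)/m}$ for $0\le j<m$, so that $\sum_jy_{a,j}=x_a$. The
map $x_a\mapsto(y_{a,j})_j$ is a bijection from $\Z$ to the integer solutions
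of
\begin{equation}\label{eqn:layers}
  y_{a,k}-y_{a,j}\in\{0,1\}\qquad\text{for }0\le j<k<m .
\end{equation}
With $w=c-\varepsilon x_b$, condition~\eqref{eqn:system} reads
$w\le x_a\le w+m$. It is equivalent to
\begin{equation}\label{eqn:cross}
  y_{a,j}-\fl{(w+j)/m}\in\{0,1\}\qquad\text{for }0\le j<m .
\end{equation}
One direction follows from the monotonicity of the floor function, and the
other by summing over $j$. The identities
$\fl{(t+m)/m}=\fl{t/m}+1$ and $\fl{-t/m}=-\fl{(t+m-1)/m}$ show that
$\fl{(w+j)/m}=-\varepsilon y_{b,k}+c'$, where $k$ and $c'\in\Z$ do not depend
on $x$. So~\eqref{eqn:layers} and~\eqref{eqn:cross} form a system of width $1$
whose solutions correspond bijectively to $X$. Apply
Theorem~\ref{thm:width1} at the point with $\zeta_{a,0}=\log z_a$ and
$\zeta_{a,j}=0$ for $j>0$.
\end{proof}

Theorem~\ref{thm:width1} asks for more than the edge condition of
Theorem~\ref{thm:main}. Recall that a polytope is \Defn{$\boldsymbol2$-level}
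if each facet is the zero set of an affine function that is binary on the
vertices. Lipschitz polytopes are $2$-level~\cite[Cor.~2.7]{SS}, and so are
order polytopes. The base polytope of the Fano matroid is not.

\begin{openproblem}
Does Theorem~\ref{thm:main} hold for the vertex set of every $2$-level
polytope?
\end{openproblem}

\section{\texorpdfstring{$P$}{P}-Descents}\label{sec:des}

For a permutation $\tau$ of $[n]$ let
\[
  \Delta_\tau\ =\ \{x\in\R^n\ :\
  0\le x_{\tau^{-1}(1)}\le\dots\le x_{\tau^{-1}(n)}\le1\}.
\]
We use the following result of Sanyal and Stump~\cite[Thm.~3.1]{SS}. The
polytope $\Lip(P)$ is triangulated by the simplices
\begin{equation}\label{eqn:triang}
  q^\tau+\Delta_\tau,\qquad\tau\in\DC(P),\quad q^\tau_a=\des_{P,\tau}(a).
\end{equation}

\begin{thm}\label{thm:des}
For every poset $P$ and all $z_1,\dots,z_n\in\CC\setminus\{0\}$ with
$\sum_a|\arg z_a|<\pi$,
\[
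  \sum_{\tau\in\DC(P)}\ \prod_{a\in P}z_a^{\des_{P,\tau}(a)}\ \neq\ 0 .
\]
In particular, for every $a\in P$ all roots of $A_{P,a}(z)$ are real and
negative.
\end{thm}

This is a case of a statement about volumes.

\begin{prop}\label{prop:volume}
Let $Q\subset\R^n$ be a full-dimensional polytope given by conditions
$c\le x_a+\varepsilon x_b\le c+1$ with $a\ne b$, $\varepsilon\in\{-1,0,1\}$
and $c\in\mathbb Q$. Then the Laurent polynomial
\[
  \sum_{q\in\Z^n}\vol\bigl(Q\cap(q+[0,1]^n)\bigr)\,z_1^{q_1}\cdots z_n^{q_n}
\]
has no zero in
$U=\{\mathbf z\in(\CC\setminus\{0\})^n:\sum_a|\arg z_a|<\pi\}$.
\end{prop}
\begin{proof}
Let $m$ run through the large common multiples of the denominators. Then
$mQ\cap\Z^n$ is the solution set of a system of width $m$. By
Theorem~\ref{thm:widthm}, the Laurent polynomial
\[
  m^{-n}\sum_{x\in mQ\cap\Z^n}\ \prod_az_a^{\fl{x_a/m}}
\]
has no zero in the connected open set $U$. Its exponents lie in a fixed finite
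set, and its coefficients converge to the stated volumes as $m\to\infty$. The
limit is not identically zero, so it has no zero in $U$ by Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:des}]
The simplex $q^\tau+\Delta_\tau$ has volume $1/n!$ and lies in
$q^\tau+[0,1]^n$. By~\eqref{eqn:triang}, the sum in the theorem is $n!$ times
the polynomial of Proposition~\ref{prop:volume} for $Q=\Lip(P)$. Setting
$z_b=1$ for $b\ne a$ shows that $A_{P,a}$ has no root outside $(-\infty,0]$.
The identity permutation contributes to the constant term, so $0$ is not a
root.
\end{proof}

\begin{example}
Let $a$ be the greatest element. For the Boolean lattice with four elements,
$A_{P,a}(z)=2+12z+2z^2$. For the pentagon, with covers
$1\lessdot2\lessdot5$ and $1\lessdot3\lessdot4\lessdot5$, one finds
$A_{P,a}(z)=3+38z+14z^2$. The restriction on the width in
Proposition~\ref{prop:volume} cannot be dropped, since $Q=[0,3]$ gives
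$1+z+z^2$.
\end{example}

Sanyal and Stump showed that $P$-descents are distributed symmetrically when
$\check P$ is ranked~\cite[Cor.~5.4]{SS}. Real roots give considerably more.

\begin{cor}
Write $A_{P,a}(z)=\sum_{k=0}^dA_kz^k$ with $A_d\ne0$.
\begin{enumerate}
\item[\rm(i)] The sequence $A_k/\binom dk$ is positive and log-concave.
\item[\rm(ii)] For uniformly random $\tau\in\DC(P)$, the number
$\des_{P,\tau}(a)$ is distributed as a sum of $d$ independent Bernoulli
variables. Thus it is asymptotically normal along every sequence of pairs
$(P,a)$ for which its variance tends to infinity.
\item[\rm(iii)] If $\check P$ is ranked with rank function $\rho$, then
$d=\rho(a)-1$ and $A_{P,a}(z)=\sum_j\gamma_jz^j(1+z)^{d-2j}$ with all
$\gamma_j\ge0$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $A_{P,a}(z)=A_d\prod_j(z+r_j)$ with all $r_j>0$. Part (i) consists of
Newton's inequalities. For (ii), each $(z+r_j)/(1+r_j)$ is the generating
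function of a Bernoulli variable, and Lindeberg's theorem applies as
in~\cite{Harper}. In (iii), the map $f\mapsto\rho-f$ preserves $\Lip(P)$, so
$A_k=A_{\rho(a)-1-k}$. Hence $d=\rho(a)-1$, and the $r_j\ne1$ come in pairs
$r,1/r$. It remains to note that
$(z+r)(z+1/r)=(1+z)^2+(r+1/r-2)z$.
\end{proof}

The conjecture of Neggers is equivalent to the real-rootedness of the
polynomial that counts all chains of filters of $P$ by their size. The
statement becomes true if we keep only certain chains. Following~\cite{SS}, a
chain $F_k\subset\dots\subset F_1$ of nonempty filters is
\Defn{neighbor-closed} if, for $1\le j<k$, the filter $F_j$ contains all lower
covers in $\check P$ of the elements of $F_{j+1}$.

\begin{cor}
Let $P$ have a greatest element, and let $c_k$ be the number of
neighbor-closed chains of $k$ nonempty filters, with $c_0=1$. Then
$\sum_kc_kz^k$ is real-rooted.
\end{cor}
\begin{proof}
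By~\cite[Prop.~2.5]{SS} and its proof, sending a chain to
$f=\1_{F_1}+\dots+\1_{F_k}$ is a bijection onto $\Lip(P)\cap\Z^n$. The value
of $f$ at the greatest element is $k$. Apply Theorem~\ref{thm:widthm} with
$m=1$.
\end{proof}

\section{Inverse descents}\label{sec:ides}

The $h^*$-polynomial of $\Lip(P)$ is defined by
\[
  \sum_{m\ge0}|m\Lip(P)\cap\Z^n|\,z^m\ =\
  \frac{h^*(\Lip(P),z)}{(1-z)^{n+1}} .
\]
Sanyal and Stump expressed it through a statistic on $\DC(P)$ that depends on
$P$~\cite[Thm.~3.7]{SS}. They conjectured that the number $\ides(\tau)$ of
descents of $\tau^{-1}$ has the same distribution~\cite[Conj.~3.12]{SS}. We
confirm this by shifting the lattice, a device also used in~\cite{BS}.

\begin{thm}
For every poset $P$,
\[
  h^*(\Lip(P),z)\ =\ \sum_{\tau\in\DC(P)}z^{\ides(\tau)} .
\]
\end{thm}
\begin{proof}
Let $w_a=a/(n+1)$ for $0\le a\le n$. Our labeling gives $0<w_b-w_a<1$ for
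every cover $a\lessdot b$ of $\check P$. An integer $t$ therefore satisfies
$0\le t\le m$ if and only if $0\le t+w_b-w_a\le m+1$. By~\eqref{eqn:Lip},
\[
  |m\Lip(P)\cap\Z^n|\ =\ |(m+1)\Lip(P)\cap(w+\Z^n)| .
\]
The coordinates of a point of $w+\Z^n$ and their differences are not integers.
So no such point lies on the boundary of a dilated simplex
$(m+1)(q^\tau+\Delta_\tau)$, and we may count simplex by simplex
in~\eqref{eqn:triang}. After an integer translation, the points in this simplex
are the vectors $w+g$ with $g\in\Z^n$ and
\[
  0\le g_{\tau^{-1}(1)}\le\dots\le g_{\tau^{-1}(n)}\le m,
\]
where $g_{\tau^{-1}(j)}<g_{\tau^{-1}(j+1)}$ is required if
$\tau^{-1}(j)>\tau^{-1}(j+1)$. There are $\binom{m+n-\ides(\tau)}{n}$ of them.
The generating function of these numbers is $z^{\ides(\tau)}/(1-z)^{n+1}$, and
summing over $\tau\in\DC(P)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

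\bibitem{AZ} K.~A. Adiprasito and M.~Zhang, \emph{Unimodality of the
hypersimplex}, arXiv:2612.39016.

\bibitem{Barvinok} A.~Barvinok, \emph{Combinatorics and Complexity of
Partition Functions}, Springer, 2016.

\bibitem{BS} M.~Beck and F.~Sottile, \emph{Irrational proofs for three
theorems of Stanley}, European J. Combin. 28 (2007), 403--409.

\bibitem{Branden} P.~Br\"and\'en, \emph{Counterexamples to the
Neggers--Stanley conjecture}, Electron. Res. Announc. Amer. Math. Soc. 10
(2004), 155--158.

\bibitem{COSW} Y.-B. Choe, J.~G. Oxley, A.~D. Sokal, and D.~G. Wagner,
\emph{Homogeneous multivariate polynomials with the half-plane property},
Adv. in Appl. Math. 32 (2004), 88--187.

\bibitem{CS} M.~Chudnovsky and P.~Seymour, \emph{The roots of the independence
polynomial of a clawfree graph}, J. Combin. Theory Ser. B 97 (2007), 350--357.

\bibitem{Chvatal} V.~Chv\'atal, \emph{On certain polytopes associated with
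graphs}, J. Combin. Theory Ser. B 18 (1975), 138--154.

\bibitem{Engstrom} A.~Engstr\"om, \emph{Inequalities on well-distributed point
sets on circles}, J. Inequal. Pure Appl. Math. 8 (2007), Art.~34.

\bibitem{Ferroni} L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart
theory}, arXiv:2609.10513.

\bibitem{Harper} L.~H. Harper, \emph{Stirling behavior is asymptotically
normal}, Ann. Math. Statist. 38 (1967), 410--414.

\bibitem{HL} O.~J. Heilmann and E.~H. Lieb, \emph{Theory of monomer-dimer
systems}, Comm. Math. Phys. 25 (1972), 190--232.

\bibitem{JP} M.~Jerrum and V.~Patel, \emph{Zero-free regions for the
independence polynomial on restricted graph classes}, preprint, 2025.

\bibitem{LR} J.~Leake and N.~Ryder, \emph{Generalizations of the matching
polynomial to the multivariate independence polynomial}, Algebr. Comb. 2
(2019), 781--802.

\bibitem{LY} T.~D. Lee and C.~N. Yang, \emph{Statistical theory of equations
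of state and phase transitions. II}, Phys. Rev. 87 (1952), 410--419.

\bibitem{Mikhalkin} G.~Mikhalkin, \emph{Real algebraic curves, the moment map
and amoebas}, Ann. of Math. 151 (2000), 309--326.

\bibitem{NS} M.~Nisse and F.~Sottile, \emph{The phase limit set of a variety},
Algebra Number Theory 7 (2013), 339--352.

\bibitem{SS} R.~Sanyal and C.~Stump, \emph{Lipschitz polytopes of posets and
permutation statistics}, arXiv:1703.10586.

\bibitem{SinnS} R.~Sinn and H.~Sj\"oberg, \emph{Do alcoved lattice polytopes
have unimodal $h^*$-vector?}, arXiv:2104.15080.

\bibitem{TwoPoset} R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput.
Geom. 1 (1986), 9--23.

\bibitem{Stembridge} J.~R. Stembridge, \emph{Counterexamples to the poset
conjectures of Neggers, Stanley, and Stembridge}, Trans. Amer. Math. Soc. 359
(2007), 1115--1128.

\end{thebibliography}

\end{document}
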